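\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lim}{Lim}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\newcommand\cW{\mathcal W}
\newcommand\bb{\mathsf b}
\newcommand\cc{\mathsf c}
\newcommand\oo{\mathsf o}
\newcommand\eps{\epsilon}

\begin{document}

\title{Topological Conjugacy of SPR Markov Shifts on Full Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that entropy, period and entropy at infinity classify strongly
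positively recurrent Markov shifts up to topological conjugacy between sets
which carry all nonatomic invariant probabilities. Under a divergence
condition, automatic when the entropy at infinity is zero, only the periodic
and the nonrecurrent points have to be removed.
\end{abstract}

\maketitle

\section{Introduction}

We start from a classification due to Boyle, Buzzi and G\'omez. In this paper a
Markov shift is two-sided and irreducible, with countably many states and
finite positive entropy. SPR stands for strongly positively recurrent. The
\emph{free part} is the set of nonperiodic points, and a \emph{full subset} is
an invariant Borel subset of the free part which carries every nonatomic
invariant probability. Section \ref{sec:def} defines the remaining terms.

\begin{theorem}\cite{BBG14}\label{thm:BBG}
Entropy and period are complete invariants for Borel isomorphism of the free
parts of SPR Markov shifts.
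\end{theorem}

Hochman had obtained such isomorphisms between full subsets \cite{Ho13}. He
later extended the result on free parts to a class containing all mixing
positively recurrent Markov shifts \cite[Corollary 1.3]{Ho19}. None of these
constructions gives continuity. The continuous codes of Adler and Marcus
\cite{AM} and of \cite{BBG06} apply to ergodic measures of large entropy or
full support, but miss others.

Hochman asked whether mixing shifts of finite type of equal entropy have
topologically conjugate free parts, and noted that this was unknown even for
full subsets \cite[Problem 1.9]{Ho13}. Salo \cite{Salo} gave a negative answer
for free parts, and asked how much has to be removed.

We determine exactly when the isomorphism of Theorem \ref{thm:BBG} can be made
a homeomorphism between full subsets. One more invariant is needed, the
entropy at infinity $h_\infty$ \cite{Buzzi,ITV}.

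\begin{theorem}\label{thm:full}
For SPR Markov shifts $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ have the same entropy, period and entropy at infinity.
\item $X$ and $Y$ have topologically conjugate full subsets.
\item Some Borel isomorphism of their free parts restricts to a topological
conjugacy between full subsets.
\end{enumerate}
\end{theorem}

Thus a single map is a finitary isomorphism for all nonatomic invariant
probabilities at once. The invariants take all values $0\le h_\infty<h$. For
shifts of finite type $h_\infty=0$, so Hochman's question on full subsets has a
positive answer as a special case.

The negligible sets used in \cite{BBG14} are the weakly wandering sets, which
form a smaller class than the null sets. Let $\Rec(X)$ be the set of
nonperiodic points that are recurrent in both directions of time. The condition
in the next theorem is that certain generating series of excursions diverge at
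$e^{-h_\infty}$. It holds whenever $h_\infty=0$.

\begin{theorem}\label{thm:rec}
Let $X$ and $Y$ be SPR Markov shifts, with $X$ divergent at infinity. The
following are equivalent.
\begin{enumerate}
\item $Y$ is divergent at infinity, and has the same entropy, period and
entropy at infinity as $X$.
\item $\Rec(X)$ and $\Rec(Y)$ are topologically conjugate.
\item The free parts become topologically conjugate after removal of weakly
wandering sets.
\end{enumerate}
\end{theorem}

For any $0<h_\infty<h$ there are both divergent and nondivergent shifts. So in
Theorem \ref{thm:full}, unlike in the Borel theory, null sets cannot be
replaced by weakly wandering sets. We do not classify the nondivergent shifts
modulo weakly wandering sets. Theorem \ref{thm:full} fails without the SPR
hypothesis (Remark \ref{rem:nonSPR}).

Here is the idea of the construction. Infinitely many marker automorphisms push
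every recurrent point into the loop system at one vertex. Eliminating a sparse
family of loops then makes the loop systems of $X$ and $Y$ equal. The resulting
bijection is continuous except on a shift of finite type $K$, whose words are
used to store information. To repair it on $K$, we replace each exchange of two
long words by a cyclic permutation of a chain of words, along which a marker
travels from one end to the other and back. A point moves only one step along a
chain, so a long word of $K$ is altered only near its ends. The entropy at
infinity measures the information which the marker has to carry.

Several ingredients are borrowed. Loop elimination, and its use to equalize
zeta functions, come from \cite{Gomez,BBG06}; in combinatorics on words this is
Lazard elimination \cite{Reutenauer}. Sorting points by the least vertex they
visit, and making room for a subsystem by an infinite sequence of
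displacements, are ideas from \cite{BBG14}. For marker automorphisms see
\cite{BLR}. Our chains are a form of the augmenting paths of matching theory.

\section{Definitions and background}\label{sec:def}

Graphs are countable and strongly connected, and each {\bf arc} $a$ has an
integer length $|a|\ge1$. The Markov shift of a graph is the edge shift obtained
by subdividing each arc $a$ into $|a|$ edges. A {\bf word} is a finite string
of edges and a {\bf path} is a string of arcs. A {\bf cut} is a place between
two consecutive arcs, or an end of a path; it is located at a vertex.

Each graph has a base vertex $v$. A {\bf first return loop} is a path from $v$
to $v$ with no other cut at $v$. A {\bf loop arc} is an arc from $v$ to $v$. If
$\cB$ is a countable set of letters with lengths, $\cB^*$ is the set of their
finite concatenations, and $\Sigma(\cB)$ is the {\bf loop system} whose graph
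has one vertex and the arcs $\cB$.

Let $f(t)=\sum f_nt^n$ count the first return loops by length, and let the
entropy be $\log\lambda$. The shift is {\bf SPR} if the radius of convergence
of $f$ exceeds $1/\lambda$, and then $f(1/\lambda)=1$. This agrees with the
definition in \cite{BBG14}, by \cite[Proposition 2.3]{BBG06}.

By a measure we mean an invariant Borel probability. A Borel set is {\bf null}
if all nonatomic measures give it mass zero. It is {\bf weakly wandering} if it
is covered by countably many Borel sets, each disjoint from its own iterates.
The set $\Rec(X)$ consists of the nonperiodic points in which every word that
occurs does so infinitely often to the left and to the right. The other
nonperiodic points form a weakly wandering set. We write $\Rec_v(X)$ for the
points of $\Rec(X)$ which visit $v$.

The {\bf entropy at infinity} $h_\infty(X)$ is the supremum of
$\limsup h(\mu_n)$ over sequences of measures which tend to $0$ on every
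cylinder. It is $0$ if there is no such sequence. We use the following result,
which is classical for finite graphs.

\begin{theorem}[{\cite[Theorem 1.2]{IV}, \cite[Theorems 1.1 and 1.4]{ITV}}]
\label{thm:ITV}
Any sequence of measures on $X$ has a subsequence $\mu_n$ which converges on
cylinders to an invariant measure $\mu$ of total mass $|\mu|\le1$, and
\[
\limsup h(\mu_n)\le|\mu|\,h(\mu/|\mu|)+(1-|\mu|)\,h_\infty(X).
\]
The first term on the right is $0$ if $\mu=0$.
\end{theorem}

For a finite nonempty set $V$ of vertices of the subdivided graph, let $E_V$ be
the set of {\bf excursions}: words which begin and end in $V$ and avoid $V$ in
between. We call $X$ {\bf divergent at infinity} if $h_\infty(X)=0$ or if
\[
\sum_{w\in E_V}e^{-h_\infty(X)|w|}=\infty\qquad\text{for every }V.
\]

The {\bf growth} $\gr\cW$ of a set of words is the larger of $0$ and
$\limsup\frac1n\log\#\{w\in\cW:|w|=n\}$. Its {\bf limit set} $\Lim\cW$ is the
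set of $x\in\Rec(X)$ such that every word of $x$ occurs in some member of
$\cW$. This set is closed in $\Rec(X)$. We call $\cW$ {\bf thin} if
$\Lim\cW=\emptyset$. For example, the set of all arcs is thin, and so is the
set of powers of one path.

If $x\in\Rec(X)\setminus\Lim\cW$, then a word which occurs in no member of
$\cW$ recurs in $x$ on both sides. This has two consequences, used throughout.
First, for points near $x$, the occurrences of members of $\cW$ which cover a
given coordinate lie in a fixed finite window. Second,
\begin{equation}\label{eq:lim}
\Lim(\cW\cup\cW')\cup\Lim(\cW\cW')\subset\Lim\cW\cup\Lim\cW'.
\end{equation}

\section{The invariants}

\begin{lemma}\label{lem:vanish}
Let $\mu_n$ be measures on $X$. If each point of some full subset has a
neighborhood $U$ with $\mu_n(U)\to0$, then $\limsup h(\mu_n)\le h_\infty(X)$.
\end{lemma}

\begin{proof}
Any limit $\mu$ as in Theorem \ref{thm:ITV} vanishes on a family of cylinders
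covering the full subset. So $\mu$ is carried by periodic orbits and has zero
entropy.
\end{proof}

\begin{proposition}\label{prop:inv}
SPR Markov shifts with topologically conjugate full subsets have the same
entropy, period and entropy at infinity.
\end{proposition}

\begin{proof}
The entropy and the period are read from the measure of maximal entropy
\cite[\S2]{BBG14}. Suppose that $\mu_n\to0$ on the cylinders of $X$, with
entropies bounded away from $0$. The nonatomic parts of the $\mu_n$ then have
mass bounded away from $0$. After normalization they still tend to $0$, and
their entropies are no smaller. Their images in $Y$ satisfy the hypothesis of
Lemma \ref{lem:vanish}, by continuity of the inverse conjugacy. So
$h_\infty(X)\le h_\infty(Y)$, and we conclude by symmetry.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $\delta=h_\infty(X)$.
\begin{enumerate}
\item A thin set of paths from $v$ to $v$ has growth at most $\delta$.
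\item For every $V$, both $\delta$ and the entropy of any measure which avoids
$V$ are at most $\gr E_V$.
\item Some thin set $T$ of first return loops has growth $\delta$. If
$\delta>0$ and $X$ is divergent at infinity, we can have
$\sum_{w\in T}e^{-\delta|w|}=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Concatenate independently the $k_n$ members of length $n$, with equal
probabilities, and average over $n$ shifts. This gives a measure of entropy
$\frac1n\log k_n$. A word $w$ which occurs in no member has measure at most
$|w|/n$. Apply Lemma \ref{lem:vanish}.

(2) Let $\mu$ be ergodic and let $[V]$ be the set of points which are in $V$ at
time $0$. If $\mu[V]=0$, then $\mu$ lives on a strongly connected subgraph
disjoint from $V$. The loops at a vertex of this subgraph extend by fixed paths
to excursions, so $h(\mu)\le\gr E_V$. Otherwise take $s>\gr E_V$ and
$S=\max(1,\sum_{E_V}e^{-s|w|})$. The formulas of Abramov and Kac, with Jensen's
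inequality, give
\[
h(\mu)\le s+\mu[V]\log S.
\]
By ergodic decomposition this holds for all measures. The points of $[V]$ which
return within $L$ steps lie in finitely many cylinders, and the others have
measure at most $1/L$. So $\mu_n[V]\to0$ if $\mu_n\to0$ on cylinders, and
$\delta\le s$.

(3) We may assume $\delta>0$. Let finite sets $V_m\ni v$ increase to the set of
all vertices. Form $T_m$ from finitely many excursions in $E_{V_m}$ with common
endpoints, completed to first return loops by two fixed simple paths. By (2) we
can arrange that $T_m$ has at least $e^{(\delta-1/m)n_m}$ members of some
length $n_m\ge m$. In the divergent case we can instead make the $T_m$ disjoint,
with $\sum_{T_m}e^{-\delta|w|}\ge1$. A member of $T_m$ visits each vertex of
$V_m$ at most twice. So $T=\bigcup T_m$ is thin, and its growth is $\delta$ by
(1).
\end{proof}

\begin{proposition}\label{prop:div}
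If $X$ is divergent at infinity and condition {\rm(3)} of Theorem
\ref{thm:rec} holds, then $Y$ is divergent at infinity.
\end{proposition}

\begin{proof}
Let $X'\to Y'$ be the conjugacy. We may assume $X'\subset\Rec(X)$. By
Proposition \ref{prop:inv} the shifts have the same entropy at infinity
$\delta$, which we may assume positive.

Take $T$ from Lemma \ref{lem:thin}(3), and disjoint finite sets $B_m\subset T$
with $\sum_{B_m}e^{-\delta|w|}>1$. The concatenations of $B_m$ carry an ergodic
measure of entropy greater than $\delta$. Each point of $\Rec(X)$ has a
neighborhood which is null for all but finitely many of these measures: use one
of its first return loops if it visits $v$, and the thinness of $T$ if not. So
their images $\nu_m$ satisfy $h(\nu_m)>\delta$, and
\begin{equation}\label{eq:escape}
\text{each $y\in Y'$ has a neighborhood $U$ with $\nu_m(U)=0$ for large $m$.}
\end{equation}

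Suppose that $S=\max(1,\sum_{E_V}e^{-\delta|w|})$ is finite for some $V$ in
$Y$. By Lemma \ref{lem:thin}(2), $\nu_m$ visits $V$, so it induces a stationary
process $\bar\nu_m$ of excursions. Let $H_n$ be the entropy of $n$ consecutive
excursions $u$. For a set $A$ of such blocks put $q=\bar\nu_m(A)$ and
$W(A)=\sum_Ae^{-\delta|u|}$. Abramov's formula and Jensen's inequality give
\begin{equation}\label{eq:gibbs}
0\le H_n-\delta\int|u|\,d\bar\nu_m\le\log2+q\log W(A)+(1-q)\,n\log S.
\end{equation}
Taking $n=1$ and $A$ cofinite shows that the $\bar\nu_m$ are tight. Pass to a
subsequence with a weak limit $\bar\nu$.

If $\bar\nu$ were atomic, finitely many periodic orbits would have mass greater
than $1-\eps$. Their $n$-blocks form a set $A$ with $W(A)=O(e^{-\delta n})$,
and $q>1-\eps$ for large $m$. This contradicts \eqref{eq:gibbs} for small
$\eps$ and large $n$. So $\bar\nu$ has a nonatomic part. By Poincar\'e
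recurrence that part gives no mass to weakly wandering subsets of $Y$. Hence
the support of $\bar\nu$ meets $Y'$, contrary to \eqref{eq:escape}.
\end{proof}

\begin{example}
Let $0\le\delta<\log\lambda$. Consider a loop system with
$f_n=\lfloor e^{\delta n}\rfloor+O(1)$, or with
$f_n=\lfloor e^{\delta n}/n^2\rfloor+O(1)$. Using an expansion in base
$\lambda$, we can arrange that $f(1/\lambda)=1$ and that $f_n>0$ for large $n$.
Both shifts are mixing and SPR, with entropy $\log\lambda$. Both have
$h_\infty=\delta$, by Lemma \ref{lem:thin}. If $\delta>0$, only the first is
divergent at infinity.
\end{example}

\section{A common loop system}\label{sec:prep}

Sections \ref{sec:prep}--\ref{sec:maps} prove the following result.

\begin{proposition}\label{prop:main}
Let $X,Y$ be mixing SPR Markov shifts with the same entropy $\log\lambda$ and
the same entropy at infinity $\delta$. There is a Borel isomorphism
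$\Rec(X)\to\Rec(Y)$ which restricts to a topological conjugacy between full
subsets. If both shifts are divergent at infinity, it is itself a topological
conjugacy.
\end{proposition}

We first change the graphs by erasing cuts. The new arcs are old paths, and
vertices which can no longer be reached from $v$ are discarded.

\begin{enumerate}
\item[(R1)] Given a thin set of first return loops, erase the cuts which end a
nonempty proper prefix of one of them. These loops become loop arcs, and $f$ is
unchanged.
\item[(R2)] Given a loop arc $e$, erase the cuts which follow $e$. The arcs
leaving $v$ become the paths $e^ra$, with $r\ge0$ and $a\ne e$. This divides
$1-f$ by $1-t^{|e|}$.
\item[(R3)] For each vertex $j\ne v$ choose an arc into $j$ from a vertex fewer
arcs away from $v$, and erase the cuts which follow the chosen arcs. Each
remaining $j\ne v$ then has an arc $\alpha_j$ from $v$ to $j$. Repeat with time
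reversed. This keeps $\alpha_j$ for the remaining $j$, and produces an arc
$\omega_j$ from $j$ to $v$. The series $f$ is unchanged.
\end{enumerate}

In each case a point of $\Rec(X)$ keeps infinitely many cuts on both sides, and
they are locally determined. The reasons are, respectively, thinness,
nonperiodicity, and the absence of cycles among the chosen arcs. A point of
$\Rec(X)$ avoiding $v$ is not lost in (R1), since a path from $v$ which joins
it eventually ceases to be a prefix. So $\Rec(X)$ changes only by a topological
conjugacy, and Proposition \ref{prop:inv} applies. All loop arcs survive,
except $e$ in (R2).

A {\bf reserve} is an infinite set $T$ of loop arcs of growth $\delta$. It is
{\bf divergent} if $\sum_Te^{-\delta|w|}=\infty$. If $\delta>0$, apply (R1) to
the sets of Lemma \ref{lem:thin}(3). If $\delta=0$, make two first return loops
into arcs and apply (R2) to one of them. This gives reserves $T_X,T_Y$, which
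are divergent if the shifts are divergent at infinity. Later steps will remove
only finitely many of their members.

\subsection*{Matching the short loops}
Let $f,g$ be the first return series of $X,Y$. Choose $\rho\in(1/\lambda,1)$ so
that both converge on a neighborhood of the disc $|t|\le\rho$, and the only
zero of $1-f$ or $1-g$ in this disc is the simple zero $1/\lambda$. By Lemma
\ref{lem:thin}(2), $e^\delta<1/\rho$. As in \cite[\S4]{BBG06}, write
\[
\frac{1-f}{1-g}=\prod_{n\ge1}(1-t^n)^{r_n},\qquad r_n\in\mathbb Z.
\]
The logarithmic derivative is holomorphic near the disc, so M\"obius inversion
gives $r_n=O(\rho^{-n})$. Put $r_n^\pm=\max(\pm r_n,0)$ and
\[
1-f^{(n)}=\frac{1-f}{\prod_{m<n}(1-t^m)^{r_m^+}},\qquad
1-g^{(n)}=\frac{1-g}{\prod_{m<n}(1-t^m)^{r_m^-}}.
\]
Then $f^{(n)}-g^{(n)}=r_nt^n+O(t^{n+1})$. So, inductively, there are enough
loops of length $n$ to pass from $f^{(n)},g^{(n)}$ to $f^{(n+1)},g^{(n+1)}$ by
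(R1) and (R2).

The common limit $f^{(\infty)}$ converges for $|t|<\rho$, and takes the value
$1$ there only at $1/\lambda$. In particular its exponents have greatest common
divisor $1$. Add $1$ to both $r_n^+$ and $r_n^-$ for one $n$ which is an
exponent of $f^{(\infty)}$. The preceding statements remain true, and now
$f^{(\infty)}$ has infinitely many terms.

Take a set of letters counted by $f^{(\infty)}$, and make the following choices
in order. All the letters chosen are distinct.

\begin{enumerate}
\item[(C1)] A finite set $P_0$ of letters, whose lengths have greatest common
divisor $1$, with $\sum_{P_0}\rho^{|x|}>1$. Let $P$ be $P_0$ with one more
letter. Define $1/\rho<\gamma_0<\gamma$ by
$\sum_{P_0}\gamma_0^{-|x|}=\sum_P\gamma^{-|x|}=1$. By the renewal theorem, the
numbers of words of length $n$ in $P_0^*$ and $P^*$ are asymptotic to positive
multiples of $\gamma_0^n$ and $\gamma^n$.
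\item[(C2)] A number $\beta\in(\gamma_0,\gamma)$. Put
$\eta=1-\sum_{P_0}\beta^{-|x|}>0$.
\item[(C3)] Three letters $\cc,\langle,\rangle$, and an integer $\kappa\ge1$
such that for all $L\ge\kappa$ there are at least
$6(1+|P|)\beta^L/(1-\beta/\gamma)$ words $\langle p\rangle$ of length $L$ with
$p\in P^*$.
\item[(C4)] Two letters $\bb,\oo$ of length at least $\kappa$, with
$\beta^{-|\bb|}+\beta^{-|\oo|}<\eta/4$.
\item[(C5)] An integer $N$, larger than all these lengths and than the special
$n$ above, such that for every $n\ge N$ there are at least $|r_n|$ words
$\bb p\oo$ of length $n$ with $p\in P_0^*$. Pass to graphs with series
$f^{(N)},g^{(N)}$, and call these series $f,g$ from now on.
\item[(C6)] An integer $N'\ge N$ with
$\sum_{n\ge N'}(f_n+g_n)\beta^{-n}<\eta/4$. By (R1), make all first return
loops shorter than $N'$ into arcs. Then apply (R3).
\end{enumerate}

We identify $\bb$ and the letters of $D=P\cup\{\cc,\oo,\langle,\rangle\}$ with
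loop arcs of both graphs, and remove them from the reserves. Let $K$ be the set
of recurrent nonperiodic concatenations of arcs of $P$. It is a closed subset
of both $\Rec(X)$ and $\Rec(Y)$.

\subsection*{Matching the long loops}
List as $d_1,d_2,\dots$, by nondecreasing length, all the words $\bb p$ with
$p\in P_0^*$, together with $r_n^+$ words $\bb p\oo$ of length $n$ for each
$n\ge N$. Let $\cL_0$ be the set of first return loops of $X$, and put
\[
\cL_k=d_k^{\,*}\,(\cL_{k-1}\setminus\{d_k\}).
\]
Here $d_k\in\cL_{k-1}$, since $d_k$ is either $\bb$ or an earlier $d_i$
followed by an arc of $P_0\cup\{\oo\}$. Let $\cA_X$ be the set of paths which
belong to $\cL_k$ for all large $k$. Define $\cA_Y$ in the same way, using
$r_n^-$.

By the formula in (R2), $\cA_X$ and $\cA_Y$ have the same number of members of
each length. Each is a prefix code containing all loop arcs other than $\bb$.
Every member of $\cL_k$ has the form
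\begin{equation}\label{eq:letter}
d_{k_1}\cdots d_{k_r}\ell,\qquad k_1\ge\dots\ge k_r,\quad r\ge0,\quad\ell\in\cL_0.
\end{equation}
Identify $\cA_X$ and $\cA_Y$ with one alphabet $\cA$, preserving lengths and
fixing $D$.

\begin{lemma}\label{lem:parse}
The products $d_{k_1}\cdots d_{k_r}$ in \eqref{eq:letter} have their limit set
in $K$. Concatenation is a bijection $\Rec(\Sigma(\cA))\to\Rec_v(X)$, which is
the identity on $K$ and a homeomorphism off $K$.
\end{lemma}

\begin{proof}
A limit point containing $\bb$ would be a concatenation of words $d_k$ with
nonincreasing indices. Being recurrent, it would be periodic. A limit point
without $\bb$ lies in $K$, by \eqref{eq:lim}.

As in (R2), any sequence has at most one decomposition into members of
$\cL_k$, and on $\Rec_v(X)$ this decomposition exists and is continuous. A
decomposition into members of $\cA_X$ consists of the cuts which survive for
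all $k$, so it is unique. Let $x\in\Rec_v(X)\setminus K$. Then $x$ is not in
the limit set of the paths \eqref{eq:letter}. So near $x$ the member of $\cL_k$
covering the origin has bounded length, and it stops changing once $|d_k|$
exceeds the bound.
\end{proof}

\section{The mixing case}\label{sec:mixing}

A {\bf $P$-edge} is an edge of an arc of $P$. Two words of the same length, or
two sequences, are {\bf $M$-close} if at every coordinate either they have the
same $P$-edge, or each has an edge which is not a $P$-edge within distance $M$.
They need not come from the same graph. This relation is preserved by
concatenation, and $M$-close followed by $M'$-close gives $(M+M')$-close. We
say {\bf close} when one $M$ serves for all the pairs under discussion.

Call a shift-commuting bijection between two of the spaces $\Rec(X)$,
$\Rec(Y)$, $\Rec(\Sigma(\cA))$ {\bf regular} if it is the identity on $K\cup C$
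and a homeomorphism between the complements of $K\cup C$. Here $C$ is some
closed invariant null set, made of concatenations of arcs of $D$ and of a
reserve. We require $C=\emptyset$ when the reserves are divergent.

In Section \ref{sec:labels} we fix an integer $m_0$, and give each first return
loop of $X$ a {\bf label}, which is a path of the same length. A loop arc is
its own label, and the label of any other loop starts with the same arc as the
loop. By concatenation we get labels $\Lambda_X$, and likewise $\Lambda_Y$, for
the letters of $\cA$ and the points of $\Sigma(\cA)$. We remove from the
reserves the arcs shorter than $m_0$.

Proposition \ref{prop:main} rests on two lemmas, proved in Section
\ref{sec:maps}.

\begin{lemma}\label{lem:hotel}
There is a regular map $\Phi_X:\Rec(X)\to\Rec(\Sigma(\cA))$ such that $x$ is
close to $\Lambda_X(\Phi_Xx)$. The same holds for $Y$.
\end{lemma}

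\begin{lemma}\label{lem:exchange}
Let $T$ be $T_X$ or $T_Y$, and let $\cI\subset\cA\setminus(D\cup T)$ consist of
letters of length at least $m_0$. Let $\Lambda,\Lambda'$ assign to each letter
one of its two labels. Suppose that $\Lambda=\Lambda_X$ and $\Lambda'=\Lambda_Y$
on $\cI$, that $\Lambda=\Lambda'$ off $\cI$, and that $\Lambda(a)$ has no
$P$-edge for $a\in T$. Then there is a regular bijection $\tau$ of
$\Rec(\Sigma(\cA))$ such that $\Lambda(y)$ is close to $\Lambda'(\tau y)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Apply Lemma \ref{lem:exchange} with $T=T_X$, to change $\Lambda_X$ into
$\Lambda_Y$ on all letters outside $D\cup T_X$ of length at least $m_0$. The
letters of $T_Y$ now have labels without $P$-edges. Apply it again with
$T=T_Y$, to make the same change on $T_X\setminus T_Y$. Let $\tau_1,\tau_2$ be
the two maps.

The letters not treated lie in $D$, or in $T_X\cap T_Y$, or are shorter than
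$m_0$. Their two labels are $m_0$-close, because the label of a letter outside
$P$ does not start with a $P$-edge. Put
\[
\Psi=\Phi_Y^{-1}\,\tau_2\,\tau_1\,\Phi_X:\Rec(X)\to\Rec(Y).
\]
This is a Borel isomorphism, it is the identity on $K$, and $\Psi x$ is close
to $x$. So if either $x$ or $\Psi x$ has only $P$-edges on a long interval, the
two agree on that interval except within a bounded distance of its ends. Hence
$\Psi$ and $\Psi^{-1}$ are continuous at each point of $K$.

Pull back to $\Rec(X)$ the sets $C$ of the four regular maps. Their union $Z$
is invariant and null, and it is empty in the divergent case. For
$x\notin K\cup Z$, regularity shows that $\Psi$ is continuous at $x$ and
$\Psi^{-1}$ at $\Psi x$. So $\Psi$ is a topological conjugacy from
$\Rec(X)\setminus Z$ onto a full subset of $Y$.
\end{proof}

\section{Labels}\label{sec:labels}

We work in $X$; the definitions for $Y$ are the same. Number the vertices
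$0=v,1,2,\dots$. For $j\ge1$, a {\bf $j$-loop} is a nonempty path from $j$ to
$j$ which visits only vertices $\ge j$. A {\bf $j$-block} in a path is a
maximal concatenation of $j$-loops, finite or infinite.

List the $j$-loops for all $j\ge1$ in one sequence, so that each comes after
those which it properly contains. For instance, number the arcs and order by
the sum of the numbers. We select a subsequence $e_1,e_2,\dots$ by two
recursive rules.

\begin{itemize}
\item In any path, an occurrence of $e_k$ is {\bf active} unless it is
immediately preceded by an active occurrence of some $e_i$ with $i<k$.
\item The next $j$-loop $u$ in the list is selected if, in the path $u$ alone,
each intermediate cut at $j$ ends an active occurrence of a loop already
selected, and the last cut does not.
\end{itemize}

This is Lazard elimination carried out at all vertices at once. For each $k$,
the activity of $e_k$ depends on a bounded window to its left.

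\begin{lemma}\label{lem:active}
The following hold in any path.
\begin{enumerate}
\item Distinct active occurrences of $e_k$ do not overlap. If an active $e_i$
with $i<k$ overlaps an active $e_k$, it lies inside it and does not reach its
right end. These occurrences are the ones active in $e_k$ alone.
\item In a $j$-block, at most one cut at $j$ fails to end an active occurrence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $k$. Let the active $e_k$ be a $j$-loop between cuts
$p$ and $q$. No active $e_i$ with $i<k$ ends at $p$. Suppose one has $p$ in its
interior. It is a $j'$-loop with $j'\le j$. If $j'<j$, it contains $e_k$ and so
comes later in the list. If $j'=j$, then by induction and the selection rule
$p$ ends an active occurrence of a still earlier loop. Both are impossible.

So to the right of $p$, the activity of $e_1,\dots,e_{k-1}$ is that of the path
starting at $p$. By the selection rule none of them ends at $q$. Each
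intermediate cut at $j$ ends one of them, so no active $e_k$ starts there.
Finally, an active $e_i$ which starts in $[p,q)$ and has $q$ in its interior is
a $j$-loop, and would again force $q$ to end an earlier active occurrence.

(2) Otherwise let $p<q$ be consecutive such cuts, and let $u$ be the $j$-loop
between them. By (1) no active $j$-loop has $p$ in its interior. So the active
$j$-loops ending in $(p,q]$ are those of $u$ alone. None ends at $q$, so they
are properly contained in $u$. Then $u$ satisfies the selection rule. Its
occurrence at $p$ is active and ends at $q$, a contradiction.
\end{proof}

Put $\omega_0=\cc$, let $\alpha_0$ be empty, and put
$\Delta_j=|\alpha_j|+|\omega_j|$ for $j\ge0$. Let $\cH$ be the set of
concatenations of arcs of $P_0\cup\{\bb,\oo\}$ and first return loops of length
at least $N'$, followed by at most one more first return loop. By (C2), (C4)
and (C6), $\sum_\cH\beta^{-|w|}<\infty$. Choose integers $m_0<m_1<\cdots$, with
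the same $m_0$ for $X$ and $Y$, such that
\begin{equation}\label{eq:m}
m_j\ge(j+1)\Delta_j+j+\kappa,\qquad
3\beta^{2\Delta_j}\sum_{w\in\cH,\ |w|\ge m_j}\beta^{-|w|}<2^{-j}\eta/8.
\end{equation}

There are at most $f_{n+\Delta_j}=O(\rho^{-n})$ $j$-loops of length $n$, and
$\gamma_0>1/\rho$. So we can choose nondecreasing thresholds $N_j\ge m_j$ with
the following property. Call a selected $j$-loop {\bf long} if its length is at
least $N_j$. Then the long $j$-loops $e$ can be given distinct {\bf marks}
\[
\bar e=\omega_j\,\oo^{m_j}\,p(e)\,\oo^{m_j}\,\alpha_j,\qquad
|\bar e|=|e|,\quad p(e)\in P_0^*\text{ nonempty}.
\]
A selected loop which contains a long one is long.

Let $u$ be a first return loop, or a finite or bi-infinite path avoiding $v$.
Suppose that every active occurrence of a long loop in $u$ lies in a maximal
one, as it does when $u$ is finite. The {\bf label} $\Lambda(u)$ is obtained by
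replacing these maximal occurrences by their marks. For a long loop $e$, let
$\hat e$ be the label of $e$ without its last arc, followed by that arc. The
marks in a label are recognized by their visits to $v$. So the maps
$e\mapsto\hat e$ and $a\mapsto\Lambda_X(a)$, $a\in\cA$, are injective.

\begin{lemma}\label{lem:labels}
Let $\cC$ be the set of finite subpaths of labels of paths avoiding $v$. Then
$\Lim\cC\subset K$.
\end{lemma}

\begin{proof}
Suppose $y\in\Lim\cC\setminus K$. By \eqref{eq:lim} the marks have their limit
set in $K$. So $y$ is a concatenation of whole marks and of arcs not touching
$v$. Regard each mark as a single new arc. Then $y$ becomes a recurrent
nonperiodic path $y'$ avoiding $v$. Let $j$ be its least vertex.

A subpath of $y'$ from $j$ to $j$ comes from part of a $j$-block in some $u$,
and this block does not lie inside a long loop at a lower vertex. By Lemma
\ref{lem:active}, the block is tiled by maximal active $j$-loops, apart from at
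most one $j$-loop with no intermediate cut at $j$. The indices of adjacent
tiles do not increase, by the definition of activity. In the label, long tiles
become marks and the other tiles are unchanged. Since $y'$ returns to $j$,
\eqref{eq:lim} shows that $y'$ is a limit of nonincreasing products of tiles.

Only finitely many selected $j$-loops are not long; let $k_0$ bound their
indices. A nonincreasing product is then a string of marks, in which each mark
occupies a single run, followed by at most $k_0$ powers of fixed paths. Such
products form a thin set, a contradiction.
\end{proof}

Let $\cU_X$ consist of the paths $\hat e$ and $\bar e$ for all long $e$, and
the paths $\Lambda_X(a)$ for $a\in\cA\setminus P$ with $|a|\ge m_0$. Each
$u\in\cU_X$ begins and ends at some vertex $j\ge0$, its {\bf level}. Lemmas
\ref{lem:parse} and \ref{lem:labels}, with \eqref{eq:lim}, give
\begin{equation}\label{eq:U}
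\Lim\cU_X\subset K.
\end{equation}

We now encode $u$ by a word $s(u)$ of length $|u|-\Delta_j$ in an abstract
alphabet. The {\bf head} of $u$ is its shortest prefix of length at least $m_j$
which ends at $v$. The {\bf tail} is its shortest suffix of length at least
$m_j$ which starts at $v$, except that the tail is empty if $u$ ends with an
arc of $P$. If the head does not exist, or is all of $u$, or overlaps the tail,
let $s(u)$ be a single new letter. Otherwise write
$u=\text{head}\cdot x_1\cdots x_r\cdot\text{tail}$, with first return loops
$x_i$, and put
\[
s(u)=[\text{head}]\,x_1\cdots x_r\,[\text{tail}].
\]
The new letters $[\text{head}]$ and $[\text{tail}]$ are shorter than the paths
they replace by $|\omega_j|$ and $|\alpha_j|$ respectively. An empty tail is
omitted. Each new letter records the path it replaces, the level, and which of
the three roles it has.

Let $\Gamma$ consist of the new letters and of those $x_i$ which are not in
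$P\cup\{\oo\}$, for both $X$ and $Y$. Letters of $\Gamma$ count as having no
$P$-edges.

\begin{lemma}\label{lem:code}
The encoding has the following properties.
\begin{enumerate}
\item The letters of $\Gamma$ have length at least $\kappa$,
$\gr\Gamma\le\delta$, and $\sum_{P_0\cup\{\oo\}\cup\Gamma}\beta^{-|x|}\le1$.
\item Each $s(u)$ starts with a letter of $\Gamma$, and all its letters but the
last lie in $P_0\cup\{\oo\}\cup\Gamma$. For distinct $u,u'\in\cU_X$, $s(u)$ is
not a prefix of $s(u')$.
\item In $\Sigma(P\cup\{\oo\}\cup\Gamma)$, the words $s(u)$ have their limit
set in $K$.
\item $u$ is close to $\omega_js(u)\alpha_j$, where $j$ is the level of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the paths replaced by new letters. At level $j\ge1$ they have no
$P$-edges, because the word $p(e)$ of any mark in $u$ is flanked by at least
$m_j$ copies of $\oo$. At level $0$ their runs of $P$-edges have bounded
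length. Each of them begins or ends with an arc outside $P$. This gives (4).

(1) An $x_i$ in $\Gamma$ is either $\bb$ or a first return loop which is not an
arc. Its length is at least $\kappa$. By \eqref{eq:U} these loops form a thin
set, so their growth is at most $\delta$ by Lemma \ref{lem:thin}(1).

Complete the path replaced by a new letter $x$ of level $j$ to a path from $v$
to $v$. For $j\ge1$ use $\alpha_j$ or $\omega_j$ or both; for $j=0$ add
nothing. The completion lies in $\cH$, and its length is between $m_j$ and
$|x|+2\Delta_j$. At each level it arises from at most three letters. So
\eqref{eq:m}, (C4) and (C6) give the bound on the sum.

The completions form a thin set, by \eqref{eq:U} and the bound on their runs of
$P$-edges. So they too have growth at most $\delta$. If $|x|=L$, then
\eqref{eq:m} gives $L\ge\kappa$, $j\le L$ and $j\Delta_j\le L$. The last
inequality gives $\Delta_j=o(L)$, uniformly over the levels which occur. Hence
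the new letters have growth at most $\delta$.

(2) The first statement follows from \eqref{eq:letter} and the form of the
marks, and $s$ is injective. If $s(u)$ were a proper prefix of $s(u')$, then
$u$ would have an empty tail. It would thus be a letter $a\in\cA_X$ made of
loop arcs, and a proper prefix of some $\Lambda_X(a')$. Then $a$ would be a
proper prefix of $a'$, whereas $\cA_X$ is a prefix code.

(3) New letters occur only at the ends of the words, so not in a limit point.
Now use \eqref{eq:U}.
\end{proof}

\section{Chains of words}\label{sec:chains}

Fix a reserve $T$, equal to $T_X$ or $T_Y$. A {\bf filler} is a word
$\langle w\rangle$ with $w\in(P\cup\{\oo\}\cup T)^*$. The next lemma is the one
place in the construction where the divergent and nondivergent cases differ.

\begin{lemma}\label{lem:fillers}
Let $a_L$, $L\ge\kappa$, be positive integers with
$\limsup\frac1L\log a_L\le\delta$ and $a_L\le6(1+|P|)\beta^L/(1-\beta/\gamma)$.
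There are sets $\Theta_L$ of at least $a_L$ fillers of length $L$, whose runs
of $P$-edges have uniformly bounded length, such that
$C=\Lim\bigcup_L\Theta_L$ is null. If $T$ is divergent, then $C=\emptyset$.
\end{lemma}

\begin{proof}
We first build finite codes $B_1,B_2,\dots$ with
$\sum_{B_i}e^{-\delta|w|}>1$. If $T$ is divergent, take disjoint finite subsets
of $T$.

Otherwise, let $B_0$ be the words of $P^*$ of a length $\ell_0$ so large that
$|B_0|>e^{\delta\ell_0}$. Suppose that $B_{i-1}$ consists of
$e^{(\delta+\eps)\ell_{i-1}}$ words of length $\ell_{i-1}$, with $\eps>0$.
Choose $n_i\ge\ell_{i-1}$ such that $T$ has at least $e^{(\delta-\eps/3)n_i}$
arcs of length $n_i$. Let $B_i$ consist of the concatenations of
$\lfloor n_i/\ell_{i-1}\rfloor$ words of $B_{i-1}$, followed by one such arc.
The part before the arc has length between $n_i/2$ and $n_i$. So the words of
$B_i$ have a common length $\ell_i$, and $|B_i|>e^{\delta\ell_i}$. If $q_i$ is
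the largest number of arcs per unit length in a word of $B_i$, then
$q_i\le q_{i-1}/2+1/\ell_i$. Thus $q_i\to0$.

In both cases, define $s_i>\delta$ by $\sum_{B_i}e^{-s_i|w|}=1$, and let $\ell$
be the greatest length in $B_i$. For $n\ge\ell$, at least $e^{s_i(n-\ell)}$
words of $B_i^*$ have length in $(n-\ell,n]$. So for $L$ at least some $L_i$,
there are $a_L$ fillers of length $L$ of the form
\[
\langle\,w\,\oo^r\,p\,\rangle,\qquad w\in B_i^*,\quad p\in P^*,
\]
with $|p|$ bounded independently of $i$ and $L$. Take the $L_i$ increasing, and
use these fillers for $L_i\le L<L_{i+1}$. For $L<L_1$ use the fillers of (C3).
The runs of $P$-edges are bounded. By \eqref{eq:lim}, $C$ is contained in the
limit set of the words $w$ which were used.

If $T$ is divergent, each arc occurs in only finitely many of these $w$, so
$C=\emptyset$. Otherwise, fix $i$. All but finitely many $w$ are concatenations
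of words of $B_i$ and arcs of length at least $n_i$. So in a point of $C$ the
visits to $v$ have upper density at most $\max(q_i,1/n_i)$, for every $i$. Such
a point visits $v$, but with density zero. By the ergodic theorem $C$ is null.
\end{proof}

\begin{lemma}\label{lem:chains}
Let $(u_i)$ and $(u_i')$ be two families, each consisting of distinct members
of $\cU_X$ or of distinct members of $\cU_Y$. Suppose $|s(u_i)|=|s(u_i')|$ for
all $i$. There are words $w_{i,0},\dots,w_{i,r_i}$ of this length, in the arcs
$P\cup\{\oo,\langle,\rangle\}\cup T$, each containing $\langle$, such that:
\begin{enumerate}
\item consecutive terms of $s(u_i),w_{i,0},\dots,w_{i,r_i},s(u_i')$ are close;
\item the words $w_{i,r}$ are all distinct, and none is a prefix of another;
\item their limit set lies in $K\cup C$, with $C$ as in Lemma
\ref{lem:fillers}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_L$ be the number of letters of length $L$ in
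$P\cup\{\oo\}\cup\Gamma$, and put
\[
\Xi(m)=\sum_{r\ge1}\beta^{-r}\xi_{m+r},\qquad
a_L=\Big\lfloor\frac{5\beta^\kappa\,\Xi(L-\kappa)}{1-\beta/\gamma}\Big\rfloor+1.
\]
By Lemma \ref{lem:code}(1), $\Xi(m)\le(1+|P|)\beta^m$. Also $\Xi$ grows at
exponential rate at most $\delta$, since $e^\delta<\beta$. So Lemma
\ref{lem:fillers} provides sets $\Theta_L$. As $a_L\ge\xi_L$, we can give the
letters of $\Gamma$ distinct fillers of their own lengths. Write $\tilde s$ for
the word obtained from $s$ by this substitution.

\emph{The chain.} Fix $i$. Let $s$ be $s(u_i)$ or $s(u_i')$, and let $n=|s|$.
For $0\le p\le n-\kappa$, let $q$ be the first cut of $s$ with $q\ge p+\kappa$,
and let $s_q$ be the part of $s$ after $q$. Choose an infinite concatenation
$z$ of arcs of $P$, the same for both words $s$. For each $s$ and $p$ choose
$\theta\in\Theta_{q-p}$. For each cut $p\le n-\kappa$ of $z$ form the word
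\begin{equation}\label{eq:chain}
z[0,p)\ \theta\ \tilde s_q .
\end{equation}
List these words for $s=s(u_i)$ with $p$ increasing, and then for $s=s(u_i')$
with $p$ decreasing.

The word with $p=0$ differs from $s$ only in that fillers replace the letters
of $\Gamma$. Two consecutive words with the same $s$ agree outside a stretch
which, in each of them, consists of at least one filler and boundedly many
other edges. The same is true of the two words with the largest $p$. Since
fillers have bounded runs of $P$-edges, (1) holds for any choices. If a word is
repeated in the list, delete the cycle between the repetitions.

\emph{The choices.} There are finitely many $i$ for each $n$. Treat them in
order of nondecreasing $n$. For (2) it suffices that no word of an earlier
chain is a prefix of a word \eqref{eq:chain}. Choose the arcs of $z$
independently, giving $x\in P$ probability $\gamma^{-|x|}$. Choose the fillers
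$\theta$ uniformly and independently.

Fix $s$ and $p$, and put $m=q-p-\kappa$. An earlier word which is a prefix of
\eqref{eq:chain} has the same $z[0,p)$ and $\theta$, as these are read off from
the first $\langle$ and the first $\rangle$. It therefore comes from a word $s'$
in one of the two encoded families, such that $s'$ is a prefix of $ys_q$ for a
word $y$ of length $q$ whose last letter starts before $p+\kappa$.

By Lemma \ref{lem:code}(1), at most $\beta^k$ words over
$P_0\cup\{\oo\}\cup\Gamma$ have length $k$. So there are at most
$\beta^{p+\kappa}\,\Xi(m)$ possible words $y$. By Lemma \ref{lem:code}(2), for
each $y$ and each family there is at most one $s'$, and it supplies at most one
word with this $p$. Thus at most $2\beta^{p+\kappa}\,\Xi(m)$ pairs
$(z[0,p),\theta)$ are forbidden. Each has probability at most
$\gamma^{-p}/a_{m+\kappa}$. Summing over $p$ and the two words $s$, the
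probability of failure is at most
\[
\tfrac45\,(1-\beta/\gamma)\sum_{p\ge0}(\beta/\gamma)^p=\tfrac45<1.
\]
So suitable choices exist.

\emph{The limit set.} By \eqref{eq:lim} it suffices to consider a limit point
$y$ of the words $\tilde s$. If $y$ contains $\langle$ or $\rangle$, then by
recurrence it is a concatenation of whole fillers and arcs of $P\cup\{\oo\}$.
It decodes to a limit point of the words $s$ which contains a letter of
$\Gamma$, contrary to Lemma \ref{lem:code}(3). Otherwise each word of $y$ lies
inside a filler or inside some $s$. Then $y\in C\cup K$.
\end{proof}

\section{The two maps}\label{sec:maps}

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Apply Lemma \ref{lem:chains} to the families $\Lambda_X(a)$ and $\Lambda_Y(a)$,
$a\in\cI$. The words $\cc\,w_{a,r}$ are made of letters of $D\cup T$, contain
$\cc$ only at the start, and form a prefix code. So in a point of
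$\Sigma(\cA)$, no two occurrences of these words or of letters of $\cI$
overlap. Let $\tau$ replace them all at once, according to the cycles
\[
a\ \to\ \cc\,w_{a,0}\ \to\ \cdots\ \to\ \cc\,w_{a,r_a}\ \to\ a .
\]
This is a shift-commuting bijection of $\Sigma(\cA)$ which fixes $K\cup C$. The
words it moves have their limit set in $K\cup C$. So $\tau$ and $\tau^{-1}$ are
continuous at the other points of $\Rec(\Sigma(\cA))$, and in particular they
preserve this set. Closeness follows from Lemmas \ref{lem:code}(4) and
\ref{lem:chains}(1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hotel}]
Apply Lemma \ref{lem:chains}, with $T=T_X$, to the families $\hat e$ and
$\bar e$, where $e$ runs over the long loops. Put $K'=K\cup C$. If $e=e_k$ is a
long $j$-loop, the {\bf rooms of stage $k$} are the paths
$\omega_jw_{e,r}\alpha_j$ and the mark $\bar e$. All rooms are distinct, and
their limit set lies in $K'$. A room is a run of loop arcs enclosed by an arc
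into $v$ and an arc out of $v$. So distinct occurrences of rooms do not
overlap, and no room overlaps a selected loop.

\emph{Step 1: the automorphisms.} For long $e_k$, a {\bf slot of stage $k$} is
an occurrence of $e_k$, or of a room of stage $k$, which is not immediately
preceded by an active $e_i$ with $i<k$. By Lemma \ref{lem:active}(1) the slots
of stage $k$ do not overlap. No active $e_i$ with $i<k$ straddles an end of a
slot or ends there. So replacing the content of a slot by another of these
paths affects neither the other slots nor the active $e_i$, $i<k$, outside it.

Let $\varphi_k$ act on all slots of stage $k$ by the cycle
\[
e\ \to\ \omega_jw_{e,0}\alpha_j\ \to\ \cdots\ \to\
\omega_jw_{e,r_e}\alpha_j\ \to\ \bar e\ \to\ e,\qquad e=e_k .
\]
This is an automorphism of $X$ which fixes $K'$ pointwise. Let $\varphi_k$ be
the identity if there is no long loop $e_k$. Put
$\Phi_k=\varphi_k\cdots\varphi_1$.

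\emph{Step 2: safe cuts.} A cut at $v$ is {\bf $k$-safe} if it lies in no
occurrence of a room of stage at least $k$. Let $O_k$ be the set of points of
$\Rec(X)\setminus K'$ which have a $k$-safe cut. At such a point the $k$-safe
cuts are locally determined, and so by recurrence are unbounded on both sides.
The sets $O_k$ are open in $\Rec(X)$, and they increase to
$\Rec_v(X)\setminus K'$.

For $m\ge k$, no slot of stage $m$ contains a $k$-safe cut, and $\varphi_m$
neither creates nor destroys such cuts. Activity starts afresh after each visit
to $v$. So $\varphi_m$ acts separately on the segments between consecutive
$k$-safe cuts, by a permutation of the finite set of paths from $v$ to $v$ of
each length. For a given length, only finitely many of these permutations are
nontrivial. Hence $\varphi_m\cdots\varphi_k$ converges on $O_k$, as
$m\to\infty$, to a homeomorphism of $O_k$. Its inverse is given on the same
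segments by the inverse permutations.

\emph{Step 3: safe cuts always appear.} We claim that for each
$x\in\Rec(X)\setminus K'$ there is a $k$ with $\Phi_{k-1}x\in O_k$. Suppose
not. A room of stage $k$ present in $\Phi_kx$ would give $(k+1)$-safe cuts. So
no stage ever writes a room, and the only changes are $\bar e_k\to e_k$.
Moreover, every visit of $x$ to $v$ lies in a mark which is replaced at its own
stage.

Thus $\Phi_kx$ converges to a path $u$ avoiding $v$. By Step 1, the loops put
in place of marks are active in $u$. Conversely, consider an active long $e_k$
in $u$ which is not inside a slot of a later stage. By Step 1 it is already
active in $\Phi_kx$. It is therefore a slot of stage $k$, and it came from a
mark. Hence $x=\Lambda(u)$. Lemma \ref{lem:labels} now gives $x\in K$, a
contradiction.

By Steps 2 and 3, $\Phi=\lim\Phi_k$ maps the open set $\Phi_{k-1}^{-1}O_k$
homeomorphically onto $O_k$, and these sets increase to $\Rec(X)\setminus K'$.
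So $\Phi$ is a bijection $\Rec(X)\to\Rec_v(X)$, which is the identity on $K'$
and a homeomorphism off $K'$. With Lemma \ref{lem:parse} it gives a regular map
$\Phi_X$.

\emph{Step 4: closeness.} Let $x^k$ be obtained from $\Phi_kx$ by marking the
maximal active occurrences of those long $e_i$ with $i\le k$. Then $x^0=x$, and
$x^k$ converges to $\Lambda_X(\Phi_Xx)$. By Step 1, $x^k$ agrees with $x^{k-1}$
outside the slots of stage $k$. In such a slot, one of three things happens:
\begin{itemize}
\item $\varphi_k$ replaces $\bar e$ by $e$, and $x^{k-1}$ and $x^k$ both show
$\bar e$;
\item $\varphi_k$ replaces $e$ by the first room, and $x^{k-1}$ shows $\hat e$;
\item $\varphi_k$ replaces a room by the next room.
\end{itemize}
In the last two cases the old and new words are close, by Lemmas
\ref{lem:code}(4) and \ref{lem:chains}(1). In these cases the slot now holds a
room of stage $k$, which no later slot can overlap. So the intervals on which
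the sequence $x^k$ changes, over all stages, are pairwise disjoint. Therefore
all the $x^k$, and their limit, are $M$-close to $x$ for a single $M$.
\end{proof}

This completes the proof of Proposition \ref{prop:main}.

\section{The periodic case}

\begin{proof}[Proof of Theorems \ref{thm:full} and \ref{thm:rec}]
Suppose that $X$ and $Y$ have the same entropy, entropy at infinity and period
$p$. On the cyclic class of $v$, the $p$th power of each shift is a mixing SPR
Markov shift. Both entropies are multiplied by $p$. The set $T$ of Lemma
\ref{lem:thin}(3) is still thin for the power, with lengths divided by $p$, and
divergence at infinity entered the construction only through this set. So the
construction of Proposition \ref{prop:main} applies to the powers. Extending
the map equivariantly gives the same conclusions for $X$ and $Y$. This proves
(1)$\Rightarrow$(2) in both theorems.

The complement of $\Rec(X)$ in the free part is weakly wandering and
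uncountable. It is therefore the disjoint union of the iterates of an
uncountable wandering Borel set. Any two such systems are Borel isomorphic
(compare \cite[\S2]{BBG14}). So our isomorphism extends to the free parts,
which gives (1)$\Rightarrow$(3) in Theorem \ref{thm:full}.

The implications (3)$\Rightarrow$(2) in Theorem \ref{thm:full} and
(2)$\Rightarrow$(3) in Theorem \ref{thm:rec} are immediate. The remaining ones
are Propositions \ref{prop:inv} and \ref{prop:div}.
\end{proof}

\begin{remark}\label{rem:nonSPR}
For $a>2$, take a mixing loop system with $f(1/\lambda)=1$ and with $f_n$
comparable to $\lambda^nn^{-a}$ for large $n$. These shifts are positively
recurrent, and their entropy and entropy at infinity both equal $\log\lambda$.
Their free parts are Borel isomorphic by \cite{Ho19}. But a topological
conjugacy of full subsets would be a finitary isomorphism of the measures of
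maximal entropy. The return time to $v$ has finite moments exactly for orders
less than $a-1$, so Fiebig's return time invariant \cite{Fiebig} separates
different values of $a$. Thus Theorem \ref{thm:full} does not extend to
positively recurrent shifts.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} R. L. Adler and B. Marcus, \emph{Topological entropy and
equivalence of dynamical systems}, Mem. Amer. Math. Soc. 20 (1979), no. 219.

\bibitem{BBG06} M. Boyle, J. Buzzi and R. G\'omez, \emph{Almost isomorphism for
countable state Markov shifts}, J. Reine Angew. Math. 592 (2006), 23--47.

\bibitem{BBG14} M. Boyle, J. Buzzi and R. G\'omez, \emph{Borel isomorphism of
SPR Markov shifts}, Colloq. Math. 137 (2014), 127--136.

\bibitem{BLR} M. Boyle, D. Lind and D. Rudolph, \emph{The automorphism group of
a shift of finite type}, Trans. Amer. Math. Soc. 306 (1988), 71--114.

\bibitem{Buzzi} J. Buzzi, \emph{Puzzles of quasi-finite type, zeta functions
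and symbolic dynamics for multi-dimensional maps}, Ann. Inst. Fourier 60
(2010), 801--852.

\bibitem{Fiebig} U.-R. Fiebig, \emph{A return time invariant for finitary
isomorphisms}, Ergodic Theory Dynam. Systems 4 (1984), 225--231.

\bibitem{Gomez} R. G\'omez, \emph{Positive K-theory for finitary isomorphisms
of Markov chains}, Ergodic Theory Dynam. Systems 23 (2003), 1485--1504.

\bibitem{Ho13} M. Hochman, \emph{Isomorphism and embedding of Borel systems on
full sets}, Acta Appl. Math. 126 (2013), 187--201.

\bibitem{Ho19} M. Hochman, \emph{Every Borel automorphism without finite
invariant measures admits a two-set generator}, J. Eur. Math. Soc. 21 (2019),
271--317.

\bibitem{ITV} G. Iommi, M. Todd and A. Velozo, \emph{Escape of entropy for
countable Markov shifts}, Adv. Math. 405 (2022), 108507.

\bibitem{IV} G. Iommi and A. Velozo, \emph{The space of invariant measures for
countable Markov shifts}, J. Anal. Math. 143 (2021), 461--501.

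\bibitem{Reutenauer} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University
Press, 1993.

\bibitem{Salo} V. Salo, \emph{Conjugacy of transitive SFTs minus periodic
points}, Proc. London Math. Soc. 127 (2023), 1681--1692.

\end{thebibliography}

\end{document}
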